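# A short proof of the maximum diversity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The maximum diversity theorem of Leinster and Meckes says that, for a symmetric similarity matrix, one probability distribution maximizes the diversities of all orders $q\in[0,\infty]$, and that the maximum value does not depend on $q$. We prove it in a few lines. The key observation is that an explicit reweighting turns any distribution $p$ into one whose diversity of order 2 is at least the order-0 diversity of $p$. This follows from $2ab\le a^2+b^2$. The same proof gives the extension to compact spaces due to Leinster and Roff.

## 1. Introduction

### The theorem

Fix $n\ge1$ and a real symmetric $n\times n$ matrix $Z$ with $Z_{ij}\ge0$ and $Z_{ii}>0$ for all $i,j$. Let $\Delta$ be the set of probability distributions on $\{1,\dots,n\}$.

For $p\in\Delta$ and $i$ in the support of $p$, we have $(Zp)_i\ge Z_{ii}p_i>0$, so we may put
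$$
a_i=a_i(p)=\frac1{(Zp)_i}.
$$
Sums, products and minima involving the $a_i$ are always taken over the support of $p$. The *diversity of order $q$* of Leinster and Cobbold [1] is
$$
D_q(p)=\Bigl(\sum_i p_i\,a_i^{1-q}\Bigr)^{1/(1-q)}\quad(q\ne1,\infty),\qquad
D_1(p)=\prod_i a_i^{p_i},\qquad
D_\infty(p)=\min_i a_i .
$$
In particular,
$$
D_0(p)=\sum_i p_ia_i,\qquad D_2(p)=\frac1{p^TZp}.
$$

**Theorem 1** ([3, Theorem 6.1]). *There is a distribution that maximizes $D_q$ over $\Delta$ for all $q\in[0,\infty]$ simultaneously. Moreover, $\sup_{p\in\Delta}D_q(p)$ is independent of $q\in[0,\infty]$.*

### Earlier proofs

Leinster [2] first proved the theorem, for matrices with entries in $[0,1]$ and unit diagonal. His proof analyses the critical points of $D_0$ and block decompositions of $Z$.

The simplest earlier proof I know of is that of Leinster and Meckes [3]. Besides the monotonicity of power means, it has three steps.

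1. For each $q\in(0,1)$, the function $D_q$ is continuous on $\Delta$ and so has a maximizer. Continuity is quoted from the appendix of [1]. It needs care at the boundary of $\Delta$, where it can fail for $q=0$ and $q=\infty$.
2. Differentiating $D_q^{1-q}$ in a well-chosen direction and estimating the derivative shows that, for such a maximizer $p$, the vector $Zp$ is constant on the support of $p$.
3. One takes a convergent subsequence of these maximizers as $q\to0$. The limit is shown to have the same constancy property and, using continuity in $p$ and then in $q$, to maximize $D_0$.

Leinster and Roff [4] extended the theorem to compact Hausdorff spaces. They write that their proof "follows broadly the same strategy" but that "substantial analytic issues arise". The finite theorem also appears in the book [5, Theorem 6.3.2]. Recent papers [6, 7, 8] quote the result from [3] or [4].

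### What is new

The contribution is a new proof of Theorem 1, with its hypotheses and conclusions unchanged. The three steps above are replaced by the inequality
$$
D_0(p)\le D_2(p^*),\qquad\text{where } p_i^*\text{ is proportional to }p_i/(Zp)_i ,
$$
whose proof is one line. There is no variational calculation, no limit of maximizers, and no use of continuity of $D_q$ in $q$. Topology enters only through the fact that a quadratic form attains its minimum on $\Delta$.

The estimate behind the inequality is familiar in other settings. It is the standard step in the Schur test. It is also a case of the bound $x^TZx\le\sum_i x_i^2(Zp)_i/p_i$, which Lee and Seung [9] used to analyse multiplicative updates. Up to normalization, $p\mapsto p^*$ is the multiplicative update for minimizing $\frac12x^TZx-\sum_ix_i$ over $x\ge 0$; see also [10]. I have not found this estimate applied to compare diversities of different orders, or to prove Theorem 1.

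Section 2 contains the whole proof and uses no result from the references. Sections 3 and 4 give further consequences of the same argument.

## 2. The proof

We need the following case of the classical power mean inequality.

**(M)** *Let $p\in\Delta$ and $0<q\le\infty$. Then $D_q(p)\le D_0(p)$, with equality if and only if the numbers $a_i(p)$ are all equal.*

For $q=\infty$, this compares a minimum with an average. For $q<\infty$, let $\varphi(t)=t^{1-q}/(1-q)$, or $\varphi(t)=\log t$ if $q=1$. This function is strictly increasing and strictly concave on $(0,\infty)$. Jensen's inequality gives $\varphi(D_q(p))=\sum_ip_i\varphi(a_i)\le\varphi(D_0(p))$, with equality if and only if the $a_i$ are all equal.

**Lemma 2.** *Given $p\in\Delta$, define $p^*\in\Delta$ by $p_i^*=p_ia_i/D_0(p)$ on the support of $p$, and $p_i^*=0$ elsewhere. Then $D_0(p)\le D_2(p^*)$.*

*Proof.* Using $Z_{ij}\ge0$, then the symmetry of $Z$, then $a_i(Zp)_i=1$, we have
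$$
\frac{D_0(p)^2}{D_2(p^*)}
=\sum_{i,j}Z_{ij}\,p_ip_j\,a_ia_j
\le\sum_{i,j}Z_{ij}\,p_ip_j\,\frac{a_i^2+a_j^2}{2}
=\sum_ip_i\,a_i^2\,(Zp)_i
=D_0(p).\qquad\square
$$

*Proof of Theorem 1.* Choose $u$ minimizing $u^TZu$ on the compact set $\Delta$, so that $u$ maximizes $D_2$. For every $p\in\Delta$ and $q\in[0,\infty]$, (M) and Lemma 2 give
$$
D_q(p)\le D_0(p)\le D_2(p^*)\le D_2(u).\tag{1}
$$
Taking $p=u$ and $q=2$ forces $D_2(u)=D_0(u)$. By (M), the numbers $a_i(u)$ are all equal, so $D_q(u)=D_2(u)$ for every $q\in[0,\infty]$. Now (1) says that $u$ maximizes every $D_q$, and that the maximum value is always $D_2(u)$. $\square$

## 3. The maximizers of each order

The equality cases of (1) identify all maximizers. Call $u\in\Delta$ *optimal* if it minimizes $u^TZu$, and write $D_{\max}=D_2(u)$ for any such $u$. Let $G(u)$ be the graph on the support of $u$ in which $i$ and $j$ are adjacent when $Z_{ij}>0$.

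Part (a) below recovers [3, Corollary 6.4]. Part (b) treats the order $q=0$, which that corollary excludes.

**Corollary 3.** *Let $p\in\Delta$.*

*(a) For each $q\in(0,\infty]$, the distribution $p$ maximizes $D_q$ if and only if it is optimal.*

*(b) The distribution $p$ maximizes $D_0$ if and only if it is obtained from some optimal $u$ by multiplying $u$ by a positive constant on each connected component of $G(u)$.*

*Proof.* (a) Section 2 shows that every optimal distribution maximizes $D_q$. Conversely, suppose that $D_q(p)=D_{\max}$. Then (1) gives $D_q(p)=D_0(p)$, so the $a_i(p)$ are all equal by (M). Hence $D_2(p)=D_q(p)=D_{\max}$, and $p$ is optimal.

(b) Suppose that $D_0(p)=D_{\max}$. By (1), the distribution $u=p^*$ is optimal and equality holds in Lemma 2. The two sides of the inequality in the proof of that lemma differ by
$$
\frac12\sum_{i,j}Z_{ij}\,p_ip_j\,(a_i-a_j)^2 .
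$$
Since $p$ and $u$ have the same support, it follows that $a_i=a_j$ whenever $i$ and $j$ are adjacent in $G(u)$. So $p_i/u_i=D_0(p)/a_i$ is constant on each component.

Conversely, suppose that $p$ has the same support as an optimal $u$, and that $p_i=c_iu_i$ there, with $c_i>0$ constant on each component of $G(u)$. Then $(Zp)_i=c_i(Zu)_i$ on the support. Hence $p_i/(Zp)_i=u_i/(Zu)_i$, and summing over the support gives $D_0(p)=D_0(u)=D_{\max}$. $\square$

## 4. Compact spaces

Replacing sums by integrals proves the theorem of Leinster and Roff. We give the details.

Let $X$ be a nonempty compact Hausdorff space. Let $K\colon X\times X\to[0,\infty)$ be continuous and symmetric, with $K(x,x)>0$ for all $x$. Let $P(X)$ be the set of Radon probability measures on $X$. It is weak\* compact, by the Riesz representation and Banach–Alaoglu theorems. For $\mu\in P(X)$, put
$$
K\mu(x)=\int K(x,y)\,d\mu(y),\qquad I(\mu)=\int K\mu\,d\mu .
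$$

By the Stone–Weierstrass theorem, a continuous function on a product of two compact Hausdorff spaces is a uniform limit of finite sums of products $f(x)g(y)$ of continuous functions. It follows that $K\mu$ is continuous and that $I$ is weak\* continuous on $P(X)$. It also follows that the order of integration can be exchanged for continuous integrands.

If $x\in\operatorname{supp}\mu$, then $K(x,\cdot)>K(x,x)/2$ on an open neighbourhood of $x$. That neighbourhood has positive measure, so $K\mu(x)>0$. Thus $a=1/K\mu$ is positive and continuous on the compact set $\operatorname{supp}\mu$, over which we now integrate. The diversities of [4] are
$$
D_q(\mu)=\Bigl(\int a^{1-q}\,d\mu\Bigr)^{1/(1-q)}\quad(q\ne1,\infty),\qquad
D_1(\mu)=\exp\int\log a\,d\mu,\qquad
D_\infty(\mu)=\min_{\operatorname{supp}\mu}a .
$$
In particular, $D_2(\mu)=1/I(\mu)$.

**Theorem 4** ([4, Theorem 7.1]). *Some $\nu\in P(X)$ maximizes $D_q$ for all $q\in[0,\infty]$, and the maximum value is independent of $q$.*

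*Proof.* Statement (M) holds with the same proof. Equality occurs exactly when $a$ is constant $\mu$-almost everywhere, which by continuity means constant on $\operatorname{supp}\mu$.

Given $\mu\in P(X)$, define $\mu^*\in P(X)$ by $d\mu^*=a\,d\mu/D_0(\mu)$. Then
$$
\begin{aligned}
\frac{D_0(\mu)^2}{D_2(\mu^*)}
&=\iint K(x,y)\,a(x)a(y)\,d\mu(y)\,d\mu(x)\\
&\le\iint K(x,y)\,\frac{a(x)^2+a(y)^2}{2}\,d\mu(y)\,d\mu(x)
=\int a^2\,K\mu\,d\mu=D_0(\mu).
\end{aligned}
$$
Let $\nu$ minimize $I$ on $P(X)$. For all $\mu\in P(X)$ and $q\in[0,\infty]$, we obtain
$$
D_q(\mu)\le D_0(\mu)\le D_2(\mu^*)\le D_2(\nu).
$$
Taking $\mu=\nu$ and $q=2$ shows, by (M), that $K\nu$ is constant on $\operatorname{supp}\nu$. Hence $D_q(\nu)=D_2(\nu)\ge D_q(\mu)$ for all $q$ and $\mu$. $\square$
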